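# Self-similarity of the hierarchical branching process from one pathwise identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovchegov and Zaliapin determined when their hierarchical branching process is self-similar under Horton pruning. Their proof finds the distribution of the side branches and edges along a branch, then computes how pruning changes it. We give a proof that needs neither step. When children are labelled by the drop in order from their parent, the trees of all orders become truncations of one random object, and pruning removes the last level. The full theorem follows from this identity. The same proof works without exponential lifetimes or Poisson branching.

## 1. The theorem

**Trees.** Trees are finite, planted and binary. They have positive edge lengths and no planar embedding. We write $\phi$ for the empty tree and $\zeta t$ for the tree $t$ with all lengths multiplied by $\zeta$. The *shape* of a tree is the tree with its lengths forgotten. *Pruning* $\mathcal R$ deletes the leaf edges and then suppresses the vertices of degree two, adding the lengths of merged edges.

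A leaf edge has (Horton–Strahler) *order* 1. An edge whose child edges have orders $i,j$ has order $\max(i,j)+\mathbf 1_{i=j}$. The order of a tree is that of its root edge. A *branch* is a maximal parent–child chain of edges of equal order. A *complete subtree* is a branch together with everything descending from it. Let $N_j$ be the number of branches of order $j$. For $i<j$, let $N_{ij}$ be the number of branches of order $i$ attached to the interior of a branch of order $j$.

**The process.** Fix numbers $T_k\ge0$, rates $\lambda_j>0$ and a probability distribution $(p_K)$, all indexed by the positive integers. Individuals behave independently. An individual of type $j$ dies at rate $\lambda_j$. While alive, it bears children of each type $i<j$ at rate $\lambda_jT_{j-i}$. At death it leaves two children of type $j-1$, or none if $j=1$.

Let $X_K$ be the genealogical tree of an ancestor of type $K$. We shall see that it has order $K$. The tree of the *hierarchical branching process* is $X=X_\kappa$, where $\kappa$ is independent of the $X_K$ and has law $(p_K)$.

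**Self-similarity.** Consider three properties.

- **(M)** $\mathbb E N_{ij}(X_K)/\mathbb E N_j(X_K)=T_{j-i}$ for all $1\le i<j\le K$.
- **(C)** *Coordination.* For all $j\le K$, a uniformly chosen complete subtree of order $j$ in $X_K$ has the law of $X_j$.
- **(P)** *Prune invariance.* We have $\mathbb P(\mathcal RX\neq\phi)>0$, and the law of $\mathcal RX$ given $\mathcal RX\ne\phi$ is the law of $\zeta X$.

Property (M) is *mean self-similarity with Tokunaga coefficients* $(T_k)$. It gives both Definitions 6 and 8 of [1], since the ratio depends only on $j-i$.

The tree is *self-similar with scaling exponent* $\zeta>0$ if (C) and (P) hold. This is Definition 12 of [1]. There, each equality of laws is split into three: one for the shape, one for the relative lengths given the shape, and one for the total length given both.

The tree is *combinatorially self-similar* if (C) and (P) hold for shapes [1, Definition 11].

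**Theorem 1** (Kovchegov–Zaliapin [1, Theorem 4]).

1. *$X$ is always mean self-similar, with Tokunaga coefficients $(T_k)$.*
2. *$X$ is combinatorially self-similar if and only if $p_K=p(1-p)^{K-1}$ for some $0<p<1$.*
3. *$X$ is self-similar with scaling exponent $\zeta>0$ if and only if $p_K=p(1-p)^{K-1}$ and $\lambda_j=\gamma\zeta^{-j}$ for some $0<p<1$ and $\gamma>0$.*

## 2. Previous work and what is new

Burd, Waymire and Winn [2] proved prune invariance for the shape of the critical binary Galton–Watson tree. Theorem 1 is the main result of [1]. It reappears as [3, Theorem 11] and is quoted from there in [4]. Combinatorial prune invariance is also proved in [5, Theorem 1].

The simplest proofs I know are those of [1] and [5], which share a two-stage method.

1. **Describe a branch.** Its number of side branches is geometric. Their orders are multinomial and uniformly arranged. Its edge lengths are independent exponentials [1, Proposition 6].
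2. **Describe the pruned branch.** Pruning is treated as a thinning. The geometric law, the multinomial law and, in [1], the exponential spacings are recomputed and matched with the original ones.

**What is new** is a proof that removes both stages. They are replaced by identity (1) below, which holds realization by realization and treats shapes and lengths together. We never need the distribution of an edge length or of a number of side branches. Coordination, which [1] and [5] attribute to the construction without further argument, is proved in three lines. No lemma of those papers is used. Because the proof needs less about the model, it also gives a non-Markov extension (Corollary 2).

Several ingredients are not new. Labelling individuals by words is the standard Ulam–Harris construction [7]. Trees are built one order at a time in the attachment models of [6] and [4], and [3] has a tree-valued Markov process for critical Tokunaga trees. The short arguments for (M) and for necessity follow the same ideas as in [1]. The step that simplifies the proof is to index the randomness by the *drop* in order, so that one sample serves every $K$ and every sequence of rates.

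Section 3 is the entire proof of Theorem 1. Section 4 adds short proofs of the criticality and Galton–Watson theorems of [1], which Theorem 1 does not need.

## 3. Proof of Theorem 1

### One construction for all orders

A *pattern* is a segment $[0,L]$ with marked points called *buds*. Each bud has a positive integer *drop*. The length $L$ is exponential with mean 1. The interior buds of drop $k$ are the points in $(0,L)$ of a Poisson process of rate $T_k$. These processes are independent of each other and of $L$. Two further buds of drop 1 sit at the endpoint $L$.

Number the buds of each drop from left to right. The number $S_k$ of interior buds of drop $k$ has mean $T_k$.

Give an independent pattern to every finite word
$$u=(k_1,n_1)\cdots(k_r,n_r),\qquad r\ge0,\quad k_i,n_i\ge1.$$
The *level* of $u$ is $k_1+\dots+k_r$. The empty word is *present*. The word $u(k,n)$ is present if $u$ is present and its pattern has an $n$-th bud of drop $k$. Let $Z_m$ be the set of present words of level $m$. Since drops are positive,

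$$Z_m\text{ is independent of the patterns of all words of level}\ge m.\tag{$*$}$$

In particular, $b_m=\mathbb E|Z_m|$ satisfies $b_0=1$ and $b_m=2b_{m-1}+\sum_{k=1}^mT_kb_{m-k}$, so it is finite. The endpoint buds ensure that $Z_m$ is nonempty.

Define a tree $X_K[\lambda]$ as follows.

> For each present word of level $m<K$, stretch its segment by the factor $1/\lambda_{K-m}$ and give it type $K-m$. Glue the left end of each such segment $u(k,n)$ to the $n$-th bud of drop $k$ on $u$. Ignore unused buds.

The root is the left end of the empty word's segment. A segment of type $j$ has an exponential length of rate $\lambda_j$. It bears children of type $j-k\ge 1$ at rate $\lambda_jT_k$, and it ends in two children of type $j-1$ if $j>1$. This is the definition of the process, so we may take $X_K=X_K[\lambda]$. The shape of this tree does not depend on $\lambda$.

*The segments of type $j$ are exactly the branches of order $j$.* Indeed, interior buds are almost surely distinct, and a segment of type 1 is a leaf edge. By induction, a segment of type $j>1$ ends in two edges of order $j-1$, and everything attached to its interior has order less than $j$. So all its edges have order $j$, while its parent and children have other types.

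### Pruning removes the last level

The leaf edges of $X_{K+1}[\lambda]$ are its segments of level $K$. Deleting them leaves the segments of levels $m<K$, stretched by $1/\lambda_{K+1-m}$. Hence

$$\boxed{\ \mathcal R\,X_{K+1}[\lambda_1,\lambda_2,\dots]=X_K[\lambda_2,\lambda_3,\dots]\ }\qquad(K\ge1).\tag{1}$$

Also $\mathcal RX_1=\phi$, so $\{\mathcal RX\ne\phi\}=\{\kappa>1\}$.

### (M) and (C) always hold

Put $m=K-j$. In $X_K$ we have
$$N_j=|Z_m|,\qquad N_{ij}=\sum_{u\in Z_m}S_{j-i}(u).$$
By $(*)$, $\mathbb EN_{ij}=T_{j-i}\,b_m$, and $\mathbb EN_j=b_m\in(0,\infty)$. This proves part 1.

For each word $u$ of level $m$, build a tree $Y_u$ in the same way as $X_j$, using the pattern of $uv$ in place of the pattern of $v$. Then $Y_u$ has the law of $X_j$, and it is independent of $Z_m$ by $(*)$. The complete subtrees of order $j$ in $X_K$ are the $Y_u$ with $u\in Z_m$. A uniformly chosen one therefore lies in a measurable set $B$ with probability
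$$\sum_{u\text{ of level }m}\mathbb E\left[\frac{\mathbf 1_{u\in Z_m}}{|Z_m|}\right]\mathbb P(Y_u\in B)=\mathbb P(X_j\in B).$$
This proves (C), with lengths and hence also for shapes. Parts 2 and 3 now concern only (P).

### Sufficiency

Suppose $p_K=p(1-p)^{K-1}$. Given $\kappa>1$, the variable $\kappa-1$ has the law of $\kappa$ and is still independent of the patterns. By (1), $\mathcal RX_\kappa$ and $X_{\kappa-1}$ have the same shape. So (P) holds for shapes.

If also $\lambda_j=\gamma\zeta^{-j}$, then (1) reads $\mathcal RX_\kappa=\zeta X_{\kappa-1}$. So (P) holds with lengths.

### Necessity

Suppose (P) holds for shapes. Comparing orders shows that $\kappa-1$ given $\kappa>1$ has the law of $\kappa$. That is,
$$p_{K+1}=(1-p_1)p_K.$$
Here $p_1<1$ by (P), and $p_1>0$ because the $p_K$ sum to 1. This is the geometric law with $p=p_1$.

If (P) holds with lengths, condition both of its laws on the order being $K$, an event of positive probability. By (1), the mean lengths of the two root branches are $1/\lambda_{K+1}$ and $\zeta/\lambda_K$. These must be equal for every $K$. Thus $\lambda_j=\gamma\zeta^{-j}$ with $\gamma=\zeta\lambda_1$. ∎

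### An extension with the same proof

The exponential and Poisson laws served only to identify $X_K[\lambda]$ with the process of [1].

**Corollary 2.** *Take as a pattern any random segment $[0,L]$ with $L>0$ and $\mathbb EL<\infty$, with two buds of drop 1 at $L$, and with interior buds at distinct points. Suppose the number of interior buds of drop $k$ has finite mean $T_k$. The length and the buds may be arbitrarily dependent. Then all three parts of Theorem 1 hold for the resulting tree $X$.*

*Proof.* The argument is unchanged, except that both mean lengths in the last step are multiplied by $\mathbb EL$. ∎

## 4. The companion theorems

We return to the Markov process of Section 1.

### Criticality

Let $x_j(s)$ be the mean number of individuals of type $j$ alive at time $s$, and let $C(s)=\sum_jx_j(s)$. The process is *critical* if $C\equiv1$. It is *time-invariant* if $x_j(s)=p_j$ for all $j$ and $s$. Put
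$$\hat t(z)=-1+2z+\sum_{k\ge1}T_kz^k.$$

**Theorem 3** (cf. [1, Theorems 6 and 7]). *Let $p_K=p(1-p)^{K-1}$ and $\lambda_j=\gamma\zeta^{-j}$, with $0<p<1$ and $\zeta\ge1$. Suppose $\theta=\hat t((1-p)/\zeta)$ is finite. Then $C$ is finite. It is strictly decreasing if $\theta<0$ and strictly increasing if $\theta>0$. Criticality, time invariance and $\theta=0$ are equivalent.*

The hypothesis $\zeta\ge\max(1,\limsup T_k^{1/k})$ of [1] implies ours. The conclusion there is phrased using the positive root $1/R$ of $\hat t$. Since $\hat t$ is increasing, $\theta$ has the sign of $1-\zeta/R-p$, which gives that formulation. We use the same algebraic identity (2) as [1], but no hydrodynamic limit or power series solution.

*Proof.* Let $\pi=(p_j)$ and $\Lambda=\operatorname{diag}(\lambda_j)$. Let $A$ be the upper triangular matrix with
$$A_{jj}=-\lambda_j,\qquad A_{j,j+k}=\lambda_{j+k}(T_k+2\cdot\mathbf 1_{k=1})\quad(k\ge1).$$
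Let $M_{jK}(s)$ be the mean number of individuals of type $j$ alive at time $s$ when the ancestor has type $K$. Then $x(s)=M(s)\pi$.

Types never increase. So the standard formula for the mean of a finite-type Markov branching process [8, Chapter V, §7] gives $M_N(s)=e^{sA_N}$ for the upper left $N\times N$ blocks. In particular, $M(s)=I+\int_0^sM(r)A\,dr$ entrywise.

The sequence $\lambda_jp_j$ is geometric with ratio $(1-p)/\zeta$. Writing $|A|$ for the entrywise absolute value, we get
$$A\pi=\theta\Lambda\pi,\qquad |A|\pi=(\theta+2)\Lambda\pi\le(\theta+2)\gamma\pi.\tag{2}$$

Put $a=\gamma\max(\theta,0)$, and let $\pi_N$ consist of the first $N$ coordinates of $\pi$. Truncation drops nonnegative terms, so $A_N\pi_N\le a\pi_N$. Since $M_N(s)\ge0$, the derivative of $e^{-as}M_N(s)\pi_N$ is nonpositive. Letting $N\to\infty$ gives $M(s)\pi\le e^{as}\pi$.

This bound and (2) justify Fubini's theorem when we apply the integral equation to $\pi$. The result is
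$$x(s)=\pi+\theta\int_0^sM(r)\Lambda\pi\,dr.$$
The coordinates of the integrand are positive and sum to at most $\gamma e^{ar}$. All the claims follow. ∎

### The Galton–Watson case

**Theorem 4** ([1, Theorem 8]). *If $\lambda_j=\gamma2^{2-j}$, $p_K=2^{-K}$ and $T_k=2^{k-1}$, then $X$ is the critical binary Galton–Watson tree with independent exponential edge lengths of rate $2\gamma$. It is self-similar with $\zeta=2$, critical and time-invariant.*

*Proof.* The first event in the life of an individual of type $j$ occurs at rate
$$\lambda_j(1+T_1+\dots+T_{j-1})=2\gamma.$$
The event is a death with probability $2^{1-j}$, and a birth of type $i<j$ with probability $2^{-i}$. So the root edge of $X$ is exponential of rate $2\gamma$, independently of the types alive just after it. Those types are:

- none, with probability $p_1=\frac12$;
- $\{j,j\}$, with probability $p_{j+1}2^{-j}=\frac12p_j^2$;
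- $\{i,j\}$ with $i<j$, with probability $p_j2^{-i}=\frac12\cdot2p_ip_j$.

Thus, with probability $\frac12$, the root edge is followed by an unordered pair of independent types with law $(p_K)$. By lack of memory, they generate two independent copies of $X$. This is the Galton–Watson recursion, and it determines the law of a finite tree by induction on the number of leaves.

The remaining claims follow from Theorems 1 and 3, since $\theta=\hat t(1/4)=0$. ∎
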